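# Reducible surgeries are cabling surgeries up to homology cobordism

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cabling conjecture says that every reducible Dehn surgery on a nontrivial knot in $S^3$ is the standard surgery on a cable knot. We prove that every reducible surgery is homology cobordant to such a surgery, and has the lens space summand that the conjecture predicts. We deduce the two summands conjecture for all positive knots and all L-space knots. We also deduce the cabling conjecture for positive knots of genus $g$ whenever $2g-1$ is a prime power.

## 1. Introduction

Menasco and Zhang [MZ] proved Property P for closures of positive braids and for knots of braid index three. Kronheimer and Mrowka [KM] have since proved it for all nontrivial knots, and Gabai [Ga] showed that surgery on a nontrivial knot never creates a nonseparating sphere. The remaining question of this kind is when surgery creates an essential separating sphere.

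Let $U$ be the unknot and put $\Lambda(s)=S^3_s(U)$. Let $J_{l,r}$ be the cable of $J$ that winds $l\ge2$ times longitudinally and $r$ times meridionally, and let $T_{l,r}=U_{l,r}$. Then [Go]
$$S^3_{lr}(J_{l,r})\cong \Lambda(l/r)\,\#\,S^3_{r/l}(J).\tag{1}$$
The **cabling conjecture** [GS] asserts that these are the only reducible surgeries on nontrivial knots. It implies the **two summands conjecture**: no surgery on a knot has more than two prime summands.

### Previous results

Let $K$ be nontrivial, of genus $g$, with $S^3_p(K)$ reducible.

* The slope $p$ is an integer with $|p|\ge2$, and some summand is a lens space [Ga, GL1, GL2].
* The cabling conjecture holds for non-hyperbolic knots [Mo, Sc], alternating knots [MT], thin knots [BD], and knots of bridge number at most five [Gv]. It also holds when all summands are lens spaces [Gr].
* If $K$ is not a cable, then $|p|\le 2g-1$ [MS]. If it is also a positive knot [LS] or an L-space knot [HLZ], then $p=2g-1$. Lidman and Sivek [LS] deduced the cabling conjecture for positive knots of genus two.
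* If there are more than two prime summands, they are two lens spaces of coprime orders and one homology sphere [VS, Ho1]. Zufelt [Zu] excluded this for closures of positive braids.
* The lens space summand has been identified under extra hypotheses, for instance when $K$ is slice [BD]. To my knowledge it has not been identified in general.

Here a *positive knot* is a knot having a diagram with only positive crossings, and an *L-space knot* is a knot with a positive L-space surgery.

### New results

**Theorem A.** *Let $K\subset S^3$ be a nontrivial knot with $S^3_p(K)$ reducible. Then $p=lr$ with $l\ge2$ and $\gcd(l,r)=1$, and there is a knot $J\subset S^3\setminus K$ with $\operatorname{lk}(K,J)=r$, such that the following hold.*

1. *The exterior of $K\cup J$ contains a properly embedded, connected, oriented planar surface. Its boundary consists of the cable $J_{l,r}\subset\partial N(J)$ and $2h+1$ curves of slope $p$ on $\partial N(K)$, of which $h+1$ run one way and $h$ run the other.*
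2. *There is an oriented decomposition $S^3_p(K)\cong\Lambda(l/r)\,\#\,Z$. The knot $J$ lies in the first summand as a meridian of $U$.*
3. *There is an integral homology cobordism from $Z$ to $S^3_{r/l}(J)$ built from one 1-handle and one 2-handle.*

*In particular, $S^3_p(K)$ is homology cobordant to $S^3_p(J_{l,r})$. If $S^3_p(K)$ has three prime summands, then $l$ may be taken to be the order of either lens space summand.*

The cabling conjecture is the statement that one can take $h=0$.

Theorem A fails for knots in other homology spheres. Let $\Sigma$ be the Poincaré sphere, and put a right-handed trefoil in a ball in $\Sigma\#-\Sigma$. Its $7$-surgery is $\Lambda(7/4)\#\Sigma\#-\Sigma$, which violates (2). Yet $\Sigma\#-\Sigma$ is an L-space and bounds a homology ball.

Write $\Delta_K$ for the symmetric Alexander polynomial with $\Delta_K(1)=1$. Write $\sigma_K(\zeta)$ for the Levine–Tristram signature, with the convention $\sigma_{T_{2,3}}(-1)=-2$.

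**Theorem B.** *Let $K$ be nontrivial with $S^3_p(K)$ reducible.*

1. *If $|p|$ is a prime power, then $S^3_p(K)\cong\Lambda(p)\#Z$, where $Z$ is homology cobordant to $1/p$-surgery on a knot. Moreover, $\sigma_K(\zeta)=0$ and $\Delta_K(\zeta)=1$ whenever $\zeta^p=1$.*
2. *If $p>0$ and there are three prime summands, then $p=ab$ and $S^3_p(K)\cong\Lambda(a/b)\#\Lambda(b/a)\#Z'$, with $Z'$ a homology sphere. Moreover, $\sigma_K(\zeta)=\sigma_{T_{a,b}}(\zeta)$ and $\Delta_K(\zeta)=\Delta_{T_{a,b}}(\zeta)$ whenever $\zeta^p=1$.*

**Theorem C.**

1. *Positive knots and L-space knots satisfy the two summands conjecture.*
2. *A positive knot of genus $g$ satisfies the cabling conjecture if $2g-1$ is $1$ or a prime power. This includes all positive knots of genus at most seven.*

I do not prove the cabling conjecture or the two summands conjecture in general.

The combinatorial input is the theory of great webs of Gordon–Luecke and Hoffman, together with an edge count due to Zufelt. He used that count to prove a divisibility property of webs. Here it is used to determine the homology class of the dual knot in the complement of a core of the lens space.

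## 2. The combinatorial input

Let $Y=S^3_p(K)$ with $p\neq0$. Let $V$ be the filling solid torus and $K^*$ its oriented core. Every sphere in $Y$ separates, since $Y$ is a rational homology sphere.

Let $P\subset Y$ be an oriented sphere meeting $V$ in meridian discs $u_1,\dots,u_n$. Give $u_i$ the sign $\varepsilon_i=\pm1$ of the corresponding intersection of $K^*$ with $P$. Suppose $u_1$ and $u_2$ are consecutive along $V$, and let $H\subset V$ be the 1-handle between them. Then $\varepsilon_1=-\varepsilon_2$.

A *Scharlemann disc of length $l$* is an embedded disc $f$ with interior disjoint from $P\cup V$, whose boundary consists alternately of

* $l$ arcs in $P$ joining $u_2$ to $u_1$, called its *edges*, and
* $l$ arcs along $\partial H$, each running from $u_1$ to $u_2$.

The complement in $P$ of $u_1\cup u_2$ and the edges of $f$ consists of $l$ open discs. We call them the *regions* of $f$.

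We use the following known result. It comes from [GL2] and [Hof], with [Ho2] for the case of three summands. It is assembled in this form in [Zu, Proposition 2.1, Theorem 2.3, Lemma 2.4 and the beginning of §3].

**Theorem 2.1.** *Let $K$ be hyperbolic and $Y$ reducible. There are a sphere $P$ as above, a Scharlemann disc $f$ of length $l\ge2$, an integer $v$, and a graph $\Gamma$ embedded in $P$ with vertices $u_1,\dots,u_n$, such that:*

* *$\Gamma$ contains the edges of $f$;*
* *every edge of $\Gamma$ joins vertices of opposite signs;*
* *$u_1$ and $u_2$ have valence $v$, and every other vertex has valence $v-1$.*

*If $Y$ has three prime summands, with lens space summands of orders $a$ and $b$, then such data exist with $l=a$ and also with $l=b$.*

In those references, the edges of $\Gamma$ are the edges of a great web with $v$ vertices on a level sphere for $K$. The second condition is the parity rule. The third says that exactly one edge leaves the web at each label other than the Scharlemann labels, and none leaves at those.

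**Lemma 2.2.** *Each region of $f$ contains equally many positive and negative vertices.*

*Proof* (the count in [Zu, Proposition 3.1]). Let $\Omega$ be a region. For $i=1,2$, let $d_i$ be the number of edges of $\Gamma$ in $\Omega$ that end on $u_i$. The edges of $f$ use $l$ of the $v$ edge ends at $u_i$, so
$$0\le d_i\le v-l\le v-2.$$
Every edge has one positive end and one negative end. Summing the signs of the ends of all edges in $\Omega$ gives
$$\varepsilon_1(d_1-d_2)+(v-1)\sum_{u_i\subset\Omega}\varepsilon_i=0.$$
Since $|d_1-d_2|<v-1$, the sum is zero. ∎

## 3. Proof of Theorem A

Suppose first that $K$ is not hyperbolic. Then $K=J_{l,r}$ and $p=lr$ by [Mo, Sc]. Place $K$ on a torus concentric with $\partial N(J)$ and just outside it. The annulus from $K$ to $\partial N(J)$ gives (1) with $h=0$. Parts (2) and (3) follow from the standard decomposition of the cabling surgery, with $Z=S^3_{r/l}(J)$.

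Now let $K$ be hyperbolic, and take $P$, $f$ and $l$ from Theorem 2.1. If there are three summands, either of the two choices of $l$ may be used.

**Step 1: the lens space.** Take a collar $P\times[0,1]$ on the side of $P=P\times\{1\}$ opposite to $H$, meeting $K^*$ in vertical arcs. Attach $H$ and a thickening of $f$ to obtain
$$N=(P\times[0,1])\cup H\cup(f\times I).$$
Let $\Theta$ be the torus obtained by tubing $P$ along $H$. The curve $\partial f\subset\Theta$ crosses the meridian of $H$ exactly $l$ times, always in the same direction. In particular it is nonseparating in $\Theta$. Hence $\partial N$ consists of two spheres: $S_0=P\times\{0\}$, and the sphere $S_1$ obtained by compressing $\Theta$ along $f$.

Cap these spheres with balls $B_0$ and $B_1$. The result is a lens space $L$ of order $l$, with Heegaard torus $\Theta$ and Heegaard solid tori
$$W_0=B_0\cup(P\times[0,1])\cup H,\qquad W_1=(f\times I)\cup B_1 .$$
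Both $S_0$ and $S_1$ separate $Y$. Thus $Y=L\#Z$, where $Z$ is the connected sum of the two capped-off components of $Y\setminus\operatorname{int}N$.

The intersection $K^*\cap N$ consists of

* one arc $k_0$, which passes through $H$ and has both ends on $S_0$, and
* one vertical arc $k_i\subset u_i\times[0,1]$ between $S_0$ and $S_1$, for each $i\ge3$.

Close $k_0$ by an arc in $B_0$ to obtain a loop $\hat k_0$. This loop generates $H_1(W_0)$.

**Step 2: the knot $J$.** In each region $\Omega_j$ of $f$, choose a closed disc $\Omega_j'$ containing all the vertices of that region. Put $C_j=\Omega_j'\times[0,1]$.

Choose a simple closed curve in $\Theta$ that meets $\partial f$ transversely once. Isotope it in $\Theta$ off the disjoint discs $\Omega'_j$, and push it slightly into $W_0$. Call the result $J$.

The knot $J$ lies in $\operatorname{int}N$ and misses $K^*$ and every $C_j$. Choose a tubular neighbourhood $N(J)$ with the same properties. Since $Y\setminus K^*=S^3\setminus K$, we may also regard $J$ as a knot in $S^3\setminus K$.

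The curve we chose is a longitude of $W_1$. So $J$ is isotopic in $L\setminus\hat k_0$ to the core of $W_1$. It follows that
$$E=L\setminus\operatorname{int}N(J)$$
is a solid torus and that $\hat k_0$ generates $H_1(E)$.

**Step 3: the dual knot meets a meridian disc of $E$ algebraically once.** Choose a meridian disc $D$ of $E$ that misses the balls $B_0$ and $B_1$ and is transverse to $K^*$. Then $D\subset\operatorname{int}N\subset Y$, and
$$D\cdot k_0=D\cdot\hat k_0=\pm1.$$

Two upward-oriented vertical arcs in the same $C_j$ are homotopic through vertical arcs in $C_j$. This homotopy misses $\partial D$. Its endpoints stay in $S_0\cup S_1$, which misses $D$. So the two arcs have the same algebraic intersection number with $D$.

By Lemma 2.2, the knot $K^*$ passes through $C_j$ equally often in the two directions. The arcs $k_i$ in $C_j$ therefore contribute zero in total, and
$$D\cdot K^*=\pm1.\tag{2}$$

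**Step 4: the slopes.** Remove from $D$ a thin open neighbourhood of $K^*$. This leaves a connected planar surface $R$ in the exterior $X$ of the link $K\cup J\subset S^3$.

Let $\mu_K,\lambda_K,\mu_J,\lambda_J$ be the standard meridians and longitudes. The boundary curves of $R$ on $\partial N(K)$ have slope $p$. By equation (2), we can orient $R$ so that their sum is $p\mu_K+\lambda_K$. Thus there are $h+1$ of them in one direction and $h$ in the other, for some $h\geq0$.

Filling $E$ along $\mu_J$ gives $L$, whose first homology has order $l$. So $\partial D$ has intersection number $\pm l$ with $\mu_J$. Orient $J$ so that
$$[\partial D]=-(r\mu_J+l\lambda_J).$$
Here $r$ is an integer, and it is prime to $l$ because $\partial D$ is an essential simple closed curve.

Let $m=\operatorname{lk}(K,J)$. In $H_1(X)=\mathbb Z\mu_K\oplus\mathbb Z\mu_J$ we have $\lambda_K=m\mu_J$ and $\lambda_J=m\mu_K$. Since $\partial R$ is null-homologous,
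$$p\mu_K+m\mu_J=lm\,\mu_K+r\mu_J .$$
Hence $m=r$ and $p=lr$. This proves part (1).

The lens space $L$ is obtained from $N(J)$ by attaching a solid torus with meridian $r\mu_J+l\lambda_J$. Identify $N(J)$, preserving orientation, with the exterior of $U$, so that $\lambda_J=\mu_U$ and $\mu_J=\lambda_U$. Then $L=\Lambda(l/r)$, and $J$ is a meridian of $U$. This proves part (2).

**Step 5: the cobordism.** We have $Y\setminus\operatorname{int}N(J)=E\#Z$. Filling this manifold along $\partial D$ gives $(S^1\times S^2)\#Z$, in which $D$ caps off to a sphere $\{\mathrm{pt}\}\times S^2$. By equation (2), the knot $K^*$ meets this sphere algebraically once.

Undoing the surgery on $K$ is an integral surgery on $K^*$. It turns $(S^1\times S^2)\#Z$ into $S^3_{r/l}(J)$.

Attach a 1-handle to $Z\times I$, and then a 2-handle along $K^*$ with this framing. The result is a cobordism $W$ from $Z$ to $S^3_{r/l}(J)$. The two handles cancel algebraically, so $H_*(W,Z;\mathbb Z)=0$. By duality, $W$ is an integral homology cobordism. This proves part (3).

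Finally, summing $W$ with $\Lambda(l/r)\times I$ along an arc gives a homology cobordism from $Y$ to $\Lambda(l/r)\#S^3_{r/l}(J)=S^3_p(J_{l,r})$. ∎

## 4. Signatures and Alexander polynomials

Let $A$ be a Seifert matrix of $K$ of size $2g$. For $|\zeta|=1$, the number $\sigma_K(\zeta)$ is the signature of the Hermitian matrix
$$(1-\zeta)A+(1-\bar\zeta)A^{T}.$$
Its determinant is $(-|1-\zeta|^2)^g\Delta_K(\zeta)$. For $\zeta\ne1$ this gives two standard facts.

**(S1)** Where $\Delta_K(\zeta)\neq0$, the function $\sigma_K$ is locally constant and even, and $\Delta_K(\zeta)$ has sign $(-1)^{\sigma_K(\zeta)/2}$.

**(S2)** At a simple root $\zeta$ of $\Delta_K$, the matrix has nullity one. So $\sigma_K(\zeta)$ differs by exactly $1$ from the value of $\sigma_K$ on each side of $\zeta$.

We also use the Casson–Gordon invariant $\rho(M,\chi)$ of a closed oriented 3-manifold $M$ with a character $\chi\colon H_1(M)\to S^1$ of finite order [CG]. It vanishes when $\chi$ is trivial, and it is additive under connected sum.

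For $\zeta^p=1$, let $\chi_\zeta$ be the character of $H_1(S^3_p(K))$ sending $\mu_K$ to $\zeta$. With a suitable overall sign convention, the surgery formula [CG, Lemma 3.1] reads
$$\rho(S^3_p(K),\chi_\zeta)=\sigma_K(\zeta)+c(p,\zeta),\tag{3}$$
where $c(p,\zeta)$ does not depend on $K$.

**Proposition 4.1.** *Let $K$, $l$ and $r$ be as in Theorem A, and put $T=T_{l,r}$. Let $\zeta$ range over the $p$-th roots of unity.*

1. *The difference $\sigma_K(\zeta)-\sigma_T(\zeta)$ depends only on $\zeta^l$. In particular, it vanishes when $\zeta^l=1$.*
2. *If $\zeta^r\ne1$, then $\Delta_K(\zeta)=\Delta_T(\zeta)$.*

*Proof.* Write
$$Y=S^3_p(K)=L\#Z,\qquad Y_0=S^3_p(T)=L\#Z_0,\qquad L=\Lambda(l/r).$$
The knot $J$ generates $H_1(L)$. Since $\operatorname{lk}(K,J)=r$, we have $\chi_\zeta(J)=\zeta^r$. The same holds in $Y_0$, where $J$ is the unknotted companion of $T$. By Theorem A(2), the pair $(L,J)$ is the same in both cases. So the two characters $\chi_\zeta$ agree on $L$.

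The subgroups $H_1(Z)$ and $H_1(Z_0)$ have order $|r|$, and each is generated by $l$ times the meridian. The restrictions of $\chi_\zeta$ to them therefore depend only on $\zeta^l$. By equation (3) and additivity,
$$\sigma_K(\zeta)-\sigma_T(\zeta)=\rho(Z,\chi_\zeta)-\rho(Z_0,\chi_\zeta).$$
This proves part (1).

For part (2), assume $\zeta^r\ne1$, so that $\chi_\zeta$ is nontrivial on $L$.

*Case $\zeta^l\ne1$.* The character is nontrivial on both summands, so both punctured summands have vanishing twisted $H_0$. The Mayer–Vietoris sequence along the summing sphere gives $H_1(Y;\mathbb C_{\chi_\zeta})\ne0$. The filling solid torus and its boundary are acyclic with these coefficients, because $\zeta\neq1$. Hence the twisted first homology of the exterior of $K$ is nonzero, and $\Delta_K(\zeta)=0$. Likewise $\Delta_T(\zeta)=0$.

*Case $\zeta^l=1$.* Now $\chi_\zeta$ is trivial on $Z$ and $Z_0$, and the twisted chain complex of $L$ is acyclic. We use Reidemeister torsion $\tau$ and its gluing formula [Tu].

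Replace a ball in $L$ by a punctured rational homology sphere carrying the trivial character. This preserves acyclicity, and multiplies $|\tau|$ by the order of the first homology of that rational homology sphere. Thus
$$|\tau(Y,\chi_\zeta)|=|r|\,|\tau(L,\chi_\zeta)|=|\tau(Y_0,\chi_\zeta)|.$$
On the other hand, the surgery descriptions give
$$|\tau(Y,\chi_\zeta)|=\frac{|\Delta_K(\zeta)|}{|1-\zeta|^2},\qquad|\tau(Y_0,\chi_\zeta)|=\frac{|\Delta_T(\zeta)|}{|1-\zeta|^2}.$$
So $\Delta_K(\zeta)$ and $\Delta_T(\zeta)$ are nonzero real numbers of equal absolute value. Their signs agree by part (1) and (S1). ∎

**Proof of Theorem B.** (1) Suppose $|p|$ is a prime power. Since $l\ge2$ and $\gcd(l,r)=1$, we have $l=|p|$ and $r=\pm1$. Thus $l/r=p$, $r/l=1/p$, and $T_{l,r}$ is the unknot. The claims follow from Theorem A and Proposition 4.1.

(2) Let $a$ and $b$ be the orders of the lens space summands, so that $p=ab$. Theorem A applies with $(l,r)=(a,b)$ and with $(l,r)=(b,a)$. By uniqueness of prime decomposition, the lens space summands are $\Lambda(a/b)$ and $\Lambda(b/a)$.

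Put $\delta=\sigma_K-\sigma_{T_{a,b}}$. Write a $p$-th root of unity as $\zeta=\zeta_1\zeta_2$ with $\zeta_1^a=\zeta_2^b=1$. Proposition 4.1(1) with $l=a$ gives $\delta(\zeta)=\delta(\zeta_2)$. With $l=b$ it gives $\delta(\zeta_2)=0$.

If $\zeta\ne1$, then $\zeta^a\neq1$ or $\zeta^b\ne1$. So Proposition 4.1(2) gives $\Delta_K(\zeta)=\Delta_{T_{a,b}}(\zeta)$. At $\zeta=1$ both sides equal $1$. ∎

## 5. Positive knots and L-space knots

**Proposition 5.1.** *Let $K$ be a nontrivial knot of genus $g$. Suppose the coefficient $c$ of $t^g$ in $\Delta_K(t)$ is positive. Then $S^3_{2g-1}(K)$ has at most two prime summands.*

*Proof.* Suppose not. Then $p=2g-1=ab$ with $a,b$ odd and coprime, and we may take $3\le a<b$. Put $T=T_{a,b}$. We will find an arc of the unit circle on which $K$ and $T$ have equal signatures but Alexander polynomials of opposite signs.

*The Alexander polynomial.* The top exponent of $\Delta_T$ is $(a-1)(b-1)/2$, which is less than $g$. Hence
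$$\Delta_K(t)-\Delta_T(t)-c\,t^{-g}(t^p-1)(t-1)$$
involves only exponents between $1-g$ and $g-1$. Its span is at most $p-1$. By Theorem B(2) it vanishes at all $p$-th roots of unity, so it is zero. Since
$$\Delta_T(t)=\frac{(t^{p/2}-t^{-p/2})(t^{1/2}-t^{-1/2})}{(t^{a/2}-t^{-a/2})(t^{b/2}-t^{-b/2})},$$
we obtain, writing $\zeta_x=e^{2\pi i x/p}$,
$$\Delta_K(\zeta_x)=\Delta_T(\zeta_x)\,F(x),\qquad F(x)=1-4c\,\sin\frac{\pi x}{a}\,\sin\frac{\pi x}{b}.\tag{4}$$

*An interval on which $F<0$.* Let $m\ge0$ be the least integer for which
$$k=\frac{a-1}{2}+2am\ \ge\ \frac b{10}.$$
We check that $k+1\le 9b/10$.

* If $m=0$, then $k+1=(a+1)/2<b/2$.
* If $m\ge1$, then $(a-1)/2<b/10$, so $a<b/5+1$ and $b>10$. Hence $k+1<b/10+2a+1<b/2+3<9b/10$.

For $x\in[k,k+1]$ it follows that
$$\sin\frac{\pi x}{a}\ge\cos\frac{\pi}{2a}\ge\frac{\sqrt3}{2},\qquad \sin\frac{\pi x}{b}\ge\sin\frac{\pi}{10}>\frac3{10}.$$
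Since $c\ge1$, we get $F(x)<1-\tfrac{3\sqrt3}{5}<0$ on $[k,k+1]$.

Neither $k$ nor $k+1$ is divisible by $a$ or by $b$. So $\zeta_k$ and $\zeta_{k+1}$ are simple roots of $\Delta_T$, and by equation (4) they are simple roots of $\Delta_K$. On the open arc
$$I=\{\zeta_x:k<x<k+1\}$$
the two polynomials are nonzero and have opposite signs.

*The signatures on $I$.* Let
$$\mathcal S=\Big\{\frac ia+\frac jb:\ 0<i<a,\ 0<j<b\Big\}.$$
For $0<y<1$, away from the roots of $\Delta_T$, the torus knot signature formula [Li] is
$$\sigma_T(e^{2\pi i y})=|\mathcal S|-2\,|\mathcal S\cap(y,y+1)|.$$
At a root, exactly one of $y$ and $y+1$ lies in $\mathcal S$.

Every element of $\mathcal S$ exceeds $1/a$, while $k/p<(k+1)/p<1/a$. So for $y=k/p$ and for $y=(k+1)/p$, it is $y+1$ that lies in $\mathcal S$. Hence $\sigma_T$ drops by $2$ across each of $\zeta_k$ and $\zeta_{k+1}$.

Let $s$ be the value of $\sigma_T$ on $I$. By (S2) and Theorem B(2),
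$$\sigma_K(\zeta_k)=\sigma_T(\zeta_k)=s+1,\qquad \sigma_K(\zeta_{k+1})=\sigma_T(\zeta_{k+1})=s-1.$$
By (S2) again, the constant value of $\sigma_K$ on $I$ differs by $1$ from both $s+1$ and $s-1$. It therefore equals $s$.

By (S1), the polynomials $\Delta_K$ and $\Delta_T$ then have the same sign on $I$. This is a contradiction. ∎

**Proof of Theorem C.** Both conjectures hold for cable knots, including torus knots. So let $K$ be a nontrivial positive knot or L-space knot that is not a cable, and suppose $S^3_p(K)$ is reducible. Then $p=2g-1$, by [LS, Theorem 1.7] and [HLZ] respectively.

(1) The Conway polynomial of a positive knot has degree $2g$ and nonnegative coefficients [Cr]. The Alexander polynomial of an L-space knot has leading term $t^g$ [OS1, OS2]. In both cases the coefficient of $t^g$ in $\Delta_K$ is positive, and Proposition 5.1 applies.

(2) Let $K$ be positive. The case $2g-1=1$ is excluded because $|p|\ge2$. So suppose $p$ is an odd prime power, and choose a $p$-th root of unity $\zeta$ with $\operatorname{Re}\zeta\le-\frac12$.

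A nontrivial positive knot can be turned into the right-handed trefoil by changing positive crossings to negative ones [CoG, PT]. Such a change does not decrease any Levine–Tristram signature. Hence
$$\sigma_K(\zeta)\le\sigma_{T_{2,3}}(\zeta)=-2.$$
Theorem B(1) gives $\sigma_K(\zeta)=0$, a contradiction. ∎
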